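\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\RM}{\mathrm M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Spec}{Spec}

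\begin{document}
\title[Wildly ramified unitary local models]{Wildly ramified unitary local models for all parahorics and all signatures. The odd dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lattice local models of unitary similitude groups of odd dimension attached to ramified quadratic extensions of $2$-adic fields. For every such extension, every signature and every parahoric level, we prove that the local model is normal and Cohen--Macaulay with reduced special fiber, and that it represents the v-sheaf local model. We also give a moduli interpretation in all these cases. It uses a linear condition in a Clifford algebra, which cannot in general be replaced by a linear condition on Pl\"ucker coordinates. This extends work of J.~Yang on special parahorics in signature $(n-1,1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
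\tableofcontents

\section{Introduction}

Local models are projective schemes over $p$-adic rings of integers that are meant to have the same singularities as integral models of Shimura varieties with parahoric level at $p$. In the PEL case, Rapoport and Zink \cite{RZ} defined them as moduli spaces of subspaces in a lattice chain. For ramified groups these schemes need not be flat \cite{Pa}, and one passes to the closure of the generic fiber \cite{PR09}. Two questions then arise. Is the closure normal with reduced special fiber, and which functor does it represent?

Scholze and Weinstein \cite{SW} attach a canonical v-sheaf local model to the same data. It is represented by a normal scheme \cite{AGLR,GL}. Its special fiber is Frobenius split by Cass--Louren\c co \cite{CL}, and it is Cohen--Macaulay by He--Schremmer--Yu \cite{HSY}. These theorems leave both questions open, because a priori this scheme is only the normalization of the closure.

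For wildly ramified unitary groups of odd dimension $n$, the lattice local models were constructed by Yang \cite{Ya}. He answered the first question for the two special parahorics in signature $(n-1,1)$. He answered the second for one of these parahorics, under a restriction on the quadratic extension. In this paper we answer both questions with no restriction on the level, the signature or the extension.

Let $F_0/\Q_2$ be a finite extension and $F/F_0$ a ramified quadratic extension with uniformizer $\pi$. Let $(V,h)$ be a split $F/F_0$-hermitian space of dimension $n=2m+1\ge3$. Choose a basis $e_{-m},\dots,e_m$ with
\[
h(e_0,e_0)=1,\qquad h(e_j,e_{-j})=(\pi-\ol\pi)^{-1}\ \ (j>0),\qquad h(e_j,e_l)=0\ \ (l\ne-j).
\]
For $0\le i\le m$ put
\[
\Lambda_i=\CO_F\langle e_{-m},\dots,e_i,\pi e_{i+1},\dots,\pi e_m\rangle .
\]
After rescaling the basis, these are the lattices of \cite[Theorem 1.1]{Ya}. By that theorem, the parahoric subgroups of $\GU(V,h)$ are, up to conjugacy, the stabilizers of the families $(\Lambda_i)_{i\in I}$ for nonempty $I\subset\{0,\dots,m\}$. The quadratic form $q(x)=h(x,x)$ is $\CO_{F_0}$-valued on each $\Lambda_i$.

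Fix a signature $(r,s)$ with $r+s=n$. If $rs=0$ the local model is $\Spec\CO_F$, and Galois conjugation exchanges $r$ and $s$. So we assume $1\le s\le m$. The eigenspaces $V_\pi$ and $V_{\ol\pi}$ of $\pi\otimes1$ on $V\otimes_{F_0}F$ are totally isotropic and dual to each other. An $s$-dimensional subspace $W\subset V_\pi$ gives the totally isotropic subspace
\[
\CF_W=W\oplus W^\perp\subset V_\pi\oplus V_{\ol\pi}.
\]
The \emph{local model} $\RM_I^\loc$ is the closure of $\Gr(s,V_\pi)$, embedded diagonally by $W\mapsto\CF_W$, in $\prod_{i\in I}\Gr(n,\Lambda_i\otimes_{\CO_{F_0}}\CO_F)$. It is flat and projective of relative dimension $rs$ over $\CO_F$. For $s=1$ and $I=\{0\}$ or $\{m\}$, it is the scheme studied in \cite{Ya}.

\begin{thm}\label{thm-main}
For all $F/F_0$, $(r,s)$ and $I$, the scheme $\RM^\loc_I$ is normal and Cohen--Macaulay, and its special fiber is geometrically reduced. If $I=\{0\}$ or $\{m\}$, the special fiber is geometrically integral.
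\end{thm}

The proof also describes the geometric special fiber. If the different of $F/F_0$ is not $\pi^2\CO_F$, this fiber is isomorphic to a union $\CA_I$ of Kac--Moody Schubert varieties of type $A^{(2)}_{2m}$, which does not depend on $F/F_0$. In the remaining case it degenerates flatly to $\CA_I$.

To state the moduli interpretation, let $\CF$ be a locally direct summand of rank $n$ of a quadratic module, with $q(\CF)=0$. The Clifford algebra of $\CF$ is its exterior algebra. So multiplying the members of a basis embeds $\wedge^n\CF$ as a line $\cl(\CF)$ in the Clifford algebra of the ambient module. Let $C^{r,s}\subset\Cl(V\otimes_{F_0}F)$ be the span of the lines $\cl(\CF_W)$. This is the irreducible $\GL(V_\pi)$-module generated by any one of these lines. Put
\[
C_i=C^{r,s}\cap\Cl(\Lambda_i\otimes_{\CO_{F_0}}\CO_F).
\]

\begin{thm}\label{thm-moduli}
For all $F/F_0$, $(r,s)$ and $I$, the scheme $\RM^\loc_I$ represents the functor $\RM_I$ which sends an $\CO_F$-scheme $S$ to the set of families $(\CF_i)_{i\in I}$ satisfying the following conditions.
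\begin{enumerate}[label=\textbf{LM\arabic*}]
\item $\CF_i$ is an $\CO_F\otimes_{\CO_{F_0}}\CO_S$-submodule of $\Lambda_i\otimes_{\CO_{F_0}}\CO_S$ which is locally an $\CO_S$-direct summand of rank $n$. For $i<i'$, the inclusion $\Lambda_i\subset\Lambda_{i'}$ maps $\CF_i$ into $\CF_{i'}$.
\item \textup{(Hyperbolicity condition)} $q(\CF_i)=0$.
\item \textup{(Clifford condition)} $\cl(\CF_i)\subset C_i\otimes_{\CO_F}\CO_S$.
\end{enumerate}
\end{thm}

In particular, these conditions imply the Kottwitz, wedge and strengthened spin conditions. The moduli interpretation in \cite{Ya} covers the case where $s=1$, $I=\{0\}$ and the different is $\pi^2\CO_F$.

\begin{thm}\label{thm-v}
For all $F/F_0$, $(r,s)$ and $I$, the scheme $\RM^\loc_I$ represents the v-sheaf local model.
\end{thm}

By Theorem \ref{thm-moduli}, $\RM_I^\loc$ is cut out of $\prod_{i\in I}\RM^\loc_{\{i\}}$ by the incidence relations alone. In signature $(n-1,1)$ we give equations for each factor. The \emph{worst point} is the point $\CF_i=(\pi\otimes1)(\Lambda_i\otimes\CO_F/\pi)$ of the special fiber.

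\begin{thm}\label{thm-chart}
Let $s=1$ and $0\le i\le m$. Put $J=\{0\}\cup\{j:i<|j|\le m\}$ and $J'=\{j:0<|j|\le i\}$. Let $Y$ and $P$ be matrices of variables indexed by $J\times J$ and $J\times J'$. The worst point of $\RM^\loc_{\{i\}}$ has an open neighborhood isomorphic to
\[
\Spec\frac{\CO_F[Y|P]}{\bigl(Y-Y^t,\ \wedge^2(Y|P),\ Y_{00}+\sum_{j>i}Y_{j,-j}-\pi\bigr)} .
\]
\end{thm}

Here is the strategy for Theorems \ref{thm-main} and \ref{thm-moduli}. All the lattices come from one family over $\Z[\tau,z]$, where $z\mapsto\pi\ol\pi$ and $\tau\mapsto\pi^{-1}+\ol\pi^{-1}$. On special fibers, a torus action lets $\tau$ tend to $0$. The limit belongs to a purely inseparable quadratic extension, and Kac--Moody Schubert varieties map to it. The main step, Theorem \ref{thm-inj}, shows that in characteristic two every section of the determinant line bundle on these Schubert varieties is a linear form in $\cl(\CF)$. Hence the maps are closed immersions, and \textbf{LM3} imposes all the linear equations of $\CA_I$. The Cohen--Macaulay property is then deduced from Theorem \ref{thm-v} and \cite{HSY}.

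We now discuss earlier work on moduli interpretations. For odd $p$, Smithling \cite{Sm} refined the spin condition of \cite{PR09} by requiring $\wedge^n\CF_i$ to lie in the base change of a lattice obtained by intersection. Luo \cite{Luo1} proved that this gives a flat scheme in signature $(n-1,1)$. He also proved Pappas's flatness conjecture for general signature, again for odd $p$ \cite{Luo2}. Louren\c co, Richarz, Viehmann and Wedhorn \cite{LRVW} give Tannakian descriptions of v-sheaf local models, which for schemes yield topological flatness. Condition \textbf{LM2} is the hyperbolicity condition of Kirch and Yang, see \cite{Ya}. Condition \textbf{LM3} carries Smithling's device over to the line $\cl(\CF)$, which is classical in the theory of pure spinors \cite{Ch}. Remark \ref{rmk-fail} shows that the same condition in the exterior algebra does not suffice. As in \cite{Sm}, the lattice $C_i$ is defined as an intersection, and we do not give a closed formula for a basis.

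In \S\ref{sec-con} we set up the family of lattices. In \S\ref{sec-km} we recall what we need about Schubert varieties, and in \S\ref{sec-cl} we prove the main step. In \S\ref{sec-zero} we treat the limit $\tau=0$, and in \S\ref{sec-global} we return to $\CO_F$. Theorem \ref{thm-chart} is proved in \S\ref{sec-chart}, and Theorem \ref{thm-v} in \S\ref{sec-v}.

\section{Lattices and the unitary local models}\label{sec-con}

\subsection{Notations}
Let $k$ be an algebraic closure of the residue field of $F$. Put
\[
A=\Z[\tau,z],\qquad B=A[\Pi]/(\Pi^2-\tau z\Pi+z),\qquad \ol\Pi=\tau z-\Pi,\qquad d=\Pi-\ol\Pi .
\]
Then $z=\Pi\ol\Pi$ and $\ol\Pi=\Pi(\tau\ol\Pi-1)$. The element $\tau\ol\Pi-1$ has norm $1$. So $\ol\Pi$ is a unit multiple of $\Pi$, and $d\in\Pi B$. Define $\ell:B\to A$ by $\ell(y)=(y-\ol y)/d$. On $B^n$, with coordinates $x_{-m},\dots,x_m$, put
\begin{equation}\label{eq-q}
q(x)=x_0\ol x_0+\sum_{j=1}^m\ell(x_j\ol x_{-j}),\qquad
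\Lambda_i=\{x: x_j\in\Pi B\text{ for }j>i\}.
\end{equation}
These are hermitian quadratic modules in the sense of \cite{An,Ya}. The map $A\to\CO_{F_0}$ given by $z\mapsto\pi\ol\pi$ and $\tau\mapsto\pi^{-1}+\ol\pi^{-1}$ identifies $B\otimes_A\CO_{F_0}$ with $\CO_F$. It recovers $q$ and $\Lambda_i$ of the introduction. We use the same letters after any base change.

\subsection{Root elements}
Let $a$ be a variable, $e\in\Z$ and $y=a\Pi^e$. Let $j,l$ be nonzero indices with $l\ne\pm j$. A \emph{root element} is one of the following automorphisms of $B[z^{-1},a]^n$. Coordinates that are not shown are unchanged.
\[
\begin{array}{lll}
\text{long:}& x_j\mapsto x_j+az^ex_{-j};\\[2pt]
\text{medium:}& x_j\mapsto x_j+yx_l,& x_{-l}\mapsto x_{-l}-\sgn(jl)\,\ol y\,x_{-j};\\[2pt]
\text{short:}& x_0\mapsto x_0+yx_{-j},& x_j\mapsto x_j-\sgn(j)(d\,\ol y\,x_0+\Pi y\ol y\,x_{-j}).
\end{array}
\]
They have determinant $1$. They preserve $q$, since $\ell(1)=0$, $\ell(\Pi)=1$, $\ell(\ol b)=-\ell(b)$ and $\ell(db)=b+\ol b$ for all $b$.

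Let $\ol\Lambda_i=\Lambda_i\otimes_Ak$, where $z\mapsto0$ and $\tau\mapsto\tau_0\in k$. This is a free module over $k[\Pi]/(\Pi^2)$. In the evident bases, these modules, their quadratic forms and the maps between them do not depend on $\tau_0$. If a root element $g$ preserves $\Lambda_i$, we write $g(a;\tau_0)$ for its action on $\ol\Lambda_i$.

\begin{lemma}\label{lem-root}
\begin{enumerate}
\item If a root element preserves $\Lambda_i$ over $\Z[z,a]$ after setting $\tau=0$, then it preserves $\Lambda_i$.
\item There is an action $\rho$ of $\mathbb G_m$ on the $\ol\Lambda_i$ by isometries which commutes with the maps $\ol\Lambda_i\to\ol\Lambda_{i'}$ and rescales $\Pi$. For each root element $g$ there is an integer $N$ such that
\[
\rho(\theta)\,g(a;\tau_0)\,\rho(\theta)^{-1}=g(\theta^Na;\theta\tau_0)
\]
on $\ol\Lambda_i$ whenever $g$ preserves $\Lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
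(1) Each nonzero off-diagonal entry is a power of $a$ times an element of some $\Pi^NB$ whose value at $\tau=0$ is a nonzero integer multiple of $\Pi^N$.

(2) Give $\Pi,z,\tau$ the degrees $1,2,-1$. Give $e_j$ degree $-1$ for $j>0$ and degree $0$ for $j\le0$. Then $q$ sends a vector of degree $e$ to an element of degree $2e$. Each root element preserves degrees once $a$ is given a suitable degree. Let $\rho(\theta)$ multiply each basis vector $b$ of $\ol\Lambda_i$ by $\theta^{\deg b}$.
\end{proof}

\subsection{Local models}
The lines $\cl(\CF_W)$ form an equivariant line bundle $\CO(-2)$ on $\Gr(s,V_\pi)$. So $C^{r,s}$ is a nonzero quotient of the irreducible module $H^0(\Gr(s,V_\pi),\CO(2))^*$. Thus $C_i$ is a direct summand of $\Cl(\Lambda_i\otimes\CO_F)$ of rank
\begin{equation}\label{eq-N}
N_s=\dim H^0(\Gr(s,n),\CO(2)).
\end{equation}
Conditions \textbf{LM1}--\textbf{LM3} are closed and hold on $\Gr(s,V_\pi)$. Hence $\RM_I$ is a projective scheme that contains $\RM^\loc_I$ as a closed subscheme.

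Let $\mathcal N$ be the set of $\nu\in\{0,\pm1\}^m$ with exactly $s$ nonzero entries. For $\nu\in\Z^m$ put $\nu_0=0$ and $\nu_{-j}=-\nu_j$, and let $\Pi^\nu$ be the diagonal matrix $(\Pi^{\nu_j})$.

\begin{lemma}\label{lem-points}
The scheme $\RM_I^\loc$ is stable under every root element that preserves $\Lambda_i$ for all $i\in I$. Its special fiber contains the points $\CF_\nu=(\Pi\cdot\Pi^\nu\,\ol\Lambda_i)_{i\in I}$ for $\nu\in\mathcal N$.
\end{lemma}

\begin{proof}
A root element is an isometry commuting with $\Pi$, so it permutes the $\CF_W$. This gives the first assertion. For the second, let $W$ be the sum of the $\pi$-eigenlines in the planes $Fe_j\otimes_{F_0}F$ with $\nu_j=-1$. Then $\CF_W$ is the sum of these whole planes and of the $\ol\pi$-eigenlines in the planes with $\nu_j=0$. Its specialization is $\CF_\nu$.
\end{proof}

\section{Schubert varieties of type $A_{2m}^{(2)}$}\label{sec-km}

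In \S\S\ref{sec-km}--\ref{sec-zero} we set $\tau=0$. Then $B=\Z[\Pi]$, $\ol\Pi=-\Pi$ and $z=-\Pi^2$. Put $H=\Z[\Pi^{\pm1}]^n$. For a ring $R$, a \emph{lattice} in $H_R$ is an $R[\Pi]$-submodule $L$ with $\Pi^N\Lambda_0\subset L\subset\Pi^{-N}\Lambda_0$ for some $N$, such that $\Pi^{-N}\Lambda_0/L$ is $R$-projective. Twisted loop groups over this base, including their inseparable fibers, were studied by Louren\c co \cite{Lo}.

\subsection{Highest weight modules}
The traceless skew-hermitian endomorphisms of $H_\Q$ form the twisted loop algebra of type $A^{(2)}_{2m}$. Let $\mathfrak g$ be its standard central extension \cite[Chapter 8]{Kac}. The root elements have the form $g_\beta(a)=\exp(aX_\beta)$, where $\beta$ runs through the real roots and $X_\beta$ spans the root space.

We take the following simple roots, all with $e=0$. The root $\alpha_0$ is long with $j=-1$. For $0<i<m$, the root $\alpha_i$ is medium with $(j,l)=(i,i+1)$. The root $\alpha_m$ is short with $j=m$. Order the $\Z$-basis of $H$ as
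\begin{equation}\label{eq-order}
\dots,\ \Pi e_m,\ e_0,\ e_{-m},\dots,e_{-1},\ e_1,\dots,e_m,\ \Pi^{-1}e_0,\ \Pi^{-1}e_{-m},\dots
\end{equation}
Positive root vectors move basis vectors to the left, and each $\Lambda_i$ is spanned by an initial segment. Each $X_\beta$ is a primitive integral endomorphism of $H$. So the $X_\beta$ are, up to sign, the Weyl group conjugates of the Chevalley generators.

The Weyl group $\sW$ is the semidirect product of the signed permutations with the translations $t_\nu$ for $\nu\in\Z^m$. The element $t_\nu$ acts on the standard lattices as $\Pi^\nu$. Let $\sW_I$ be generated by the simple reflections with index not in $I$.

The algebra $\mathfrak g$ acts on the semi-infinite wedge space $\wedge^{\infty/2}H_\Q$, by restriction from $\widehat{\mathfrak{sl}}_n$ \cite[Chapter 14]{Kac}. The $g_\beta(a)$ act integrally, and compatibly with the Pl\"ucker lines of lattices. The Pl\"ucker vector $v_i$ of $\Lambda_i$ is a highest weight vector. It is killed by $X_{-\alpha_l}$ for $l\ne i$. From \eqref{eq-order}, the largest power of $X_{-\alpha_i}$ that does not kill it is $1$ for $i<m$ and $2$ for $i=m$. So its weight is the fundamental weight $\varpi_i$ for $i<m$, and $2\varpi_m$ for $i=m$. The canonical central element is $2\alpha_0^\vee+\dots+2\alpha_{m-1}^\vee+\alpha_m^\vee$, so all these weights have level $2$.

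Let $\sV_i\subset\wedge^{\infty/2}H$ be generated from $v_i$ by the divided powers of the Chevalley generators. This is the Weyl module over $\Z$. The map $\sV_i\otimes k\to\wedge^{\infty/2}H_k$ need not be injective. Let $\Gamma(R)$ be the free product of the groups $g_\beta(R)$. It acts on $H_R$, on $\wedge^{\infty/2}H_R$ and on $\sV_i\otimes R$.

\subsection{The admissible locus}
Over an algebraically closed field $K$, let $\Fl_I$ be the Kac--Moody flag ind-variety of $\mathfrak g$ attached to $\sW_I$, with base point $o$. It is the union of the Schubert varieties $X_w$. Here $X_w$ is the reduced closure of $\bigl(\prod g_\beta(K)\bigr)w\,o$, where the product runs over $\beta>0$ with $w^{-1}\beta<0$. For $I=\{i\}$ we have $\Fl_i\subset\mathbb P(\sV_i\otimes K)$ and $o=[v_i]$. We use the following standard facts, which hold in every characteristic \cite{Ma,Li}.

\begin{thm}\label{thm-km}
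\begin{enumerate}
\item The map $\Fl_I\to\prod_{i\in I}\Fl_i$ is a closed immersion. Each projection $\Fl_I\to\Fl_i$ is a locally trivial fibration with smooth fibers.
\item Intersections of finite reduced unions of Schubert varieties are reduced.
\item Let $X\subset\Fl_i$ be a finite reduced union of Schubert varieties, and let $D_X\subset\sV_i\otimes K$ be its linear span. Then $H^0(X,\CO(1))=D_X^*$, and $\dim D_X$ does not depend on $K$. Moreover $X=\Fl_i\cap\mathbb P(D_X)$ as schemes. The spaces $D_X$ exhaust $\sV_i\otimes K$.
\end{enumerate}
\end{thm}

Put $\Adm=\{w\in\sW: w\le t_\nu\text{ for some }\nu\in\mathcal N\}$. This is the admissible set for signature $(r,s)$, see \cite[\S2]{PR09}. Let $\CA_I\subset\Fl_I$ be the reduced union over $k$ of the $X_w$ with $w\in\sW_I\Adm\sW_I$. Let $D_i\subset\sV_i\otimes k$ be the span of $\CA_i=\CA_{\{i\}}$.

\begin{prop}\label{prop-adm}
The scheme $\CA_I$ is the intersection of the preimages of the $\CA_i$ for $i\in I$. Moreover $\dim D_i=N_s$.
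\end{prop}

\begin{proof}
The vertexwise criterion of Haines--He \cite{HH} states that $\sW_I\Adm\sW_I=\bigcap_{i\in I}\sW_{\{i\}}\Adm\sW_{\{i\}}$. This gives the first assertion on points. As in \cite{Go}, the intersection is reduced by Theorem \ref{thm-km}(1) and (2).

By Theorem \ref{thm-km}(3), we may compute $\dim D_i$ over $\mathbb C$. There $\Fl_i$ is a partial affine flag variety of the ramified group $\mathrm{SU}_n$ over $\mathbb C(\!(z)\!)$ \cite[\S9]{PR08}. Zhu's coherence theorem \cite{Zhu} states that, for an ample line bundle of level $c$, the space of sections over the admissible locus has dimension $\dim H^0(\Gr(s,n),\CO(c))$. Here $c=2$.
\end{proof}

Every $k$-point of $\Fl_i$ is $[gv_i]$ for some $g\in\Gamma(k)$. The image of $gv_i$ in $\wedge^{\infty/2}H_k$ is a nonzero Pl\"ucker vector of $g\Lambda_i$. Since Schubert varieties are reduced, we obtain an equivariant morphism $\varphi_i$ from $\Fl_i$ to the ind-scheme of lattices. It pulls the Pl\"ucker line back to $\CO(-1)$. We write $\varphi=(\varphi_i)_{i\in I}$ for the resulting morphism on $\Fl_I$.

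\section{Clifford coordinates in characteristic two}\label{sec-cl}

\subsection{Statement}
Let $\res$ denote the coefficient of $\Pi^{-1}$. On $H_k$, the coefficient of $z^{-1}$ in $q$ is the $\Gamma$-invariant quadratic form
\begin{equation}\label{eq-Q}
Q(x)=(\res x_0)^2+\res\sum_{j=1}^m x_jx_{-j}.
\end{equation}
It vanishes on every $\Lambda_i$. Fix $i$ for the rest of this section.

Consider pairs of lattices $L_-\subset L_+$ such that $Q(L_-)=0$ and $L_-$ is orthogonal to $L_+$. The pairs $(\Pi^N\Lambda_i,\Pi^{-N}\Lambda_i)$ are cofinal among them. For two such pairs with $K_-\subset L_-\subset L_+\subset K_+$, lifting to $\Cl(L_+/K_-)$ and multiplying by $\cl(L_-/K_-)$ gives an injection
\[
\Cl(L_+/L_-)\otimes\det(L_-/K_-)\longrightarrow\Cl(K_+/K_-).
\]
Let $\CC$ be the direct limit of the spaces $\Cl(L_+/L_-)$, each twisted by the determinant line of $L_-$ relative to $\Lambda_i$. The same construction with exterior algebras gives $\wedge^{\infty/2}H_k$.

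A lattice $L$ with $Q(L)=0$ has a line $\cl(L)\subset\CC$, canonically isomorphic to its Pl\"ucker line. An element $g\in\Gamma(k)$ acts on both limits once the determinant line of $g\Lambda_i$ relative to $\Lambda_i$ is trivialized. We choose the trivialization that gives the action on $\wedge^{\infty/2}H_k$ fixed above.

On each $X_w$, the lines $\cl(\varphi_i(x))$ define a bundle map $\CO(-1)\to\CC\otimes\CO$. By Theorem \ref{thm-km}(3), these maps come from a linear map
\[
\psi:\sV_i\otimes k\longrightarrow\CC .
\]
It sends the line $x$ onto $\cl(\varphi_i(x))$ for every point $x$ of $\Fl_i$ with values in a $k$-algebra. It is $\Gamma(k)$-equivariant on the vectors $gv_i$, and hence everywhere.

\begin{thm}\label{thm-inj}
The map $\psi$ is injective. In particular, $\varphi_i$ is a closed immersion on every Schubert variety.
\end{thm}

We reduce this to a principal subspace in the sense of Feigin--Stoyanovsky \cite{FS}, and then find a basis of that subspace. The conditions on the basis monomials are modeled on those of Baranovi\'c--Primc--Trup\v cevi\'c \cite{BPT} for type $C_m^{(1)}$ over $\mathbb C$.

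\subsection{The principal subspace}
Write $x_\pm=(x_{\pm1},\dots,x_{\pm m})^t$. Let $U$ be the group generated by the long and short root elements with $j>0$ and the medium ones with $j>0>l$. Its elements have the form
\begin{equation}\label{eq-U}
x_-\mapsto x_-,\qquad x_0\mapsto x_0+c^tx_-,\qquad x_+\mapsto x_+-2\Pi\,\ol c\,x_0+\gamma x_-,
\end{equation}
where $c$ is a vector and $\gamma$ is a matrix of Laurent polynomials.

Over a torsion-free ring $R$, the map \eqref{eq-U} preserves $q$ exactly when
\begin{equation}\label{eq-Ucond}
\gamma-\ol\gamma^{\,t}=-2\Pi\,\ol c\,c^t .
\end{equation}
It then lies in $U(R)$. Indeed, short root elements reduce us to $c=0$, and a hermitian $\gamma$ comes from medium and long root elements. The commutator formulas among the root elements of $U$ hold on $\sV_i$, because the central extension splits over their Lie algebra. So $U(R)$ acts on $\sV_i\otimes R$ for every ring $R$.

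Let $\mathsf P$ be the span of $U(k)v_i$, and let $t=t_{(1,\dots,1)}$. Every root $\beta>0$ with $t^{-N}\beta<0$ belongs to $U$, and $t$ normalizes $U$. Hence the span of $X_{t^N}$ lies in $t^N\mathsf P$. A reduced word for $t$ contains every simple reflection, since $t$ has infinite order. Its $N$-th power is reduced, since $t$ is a translation. So the $t^N$ are cofinal in the Bruhat order, and $\sV_i\otimes k=\bigcup_Nt^N\mathsf P$. By equivariance, it suffices to show that $\psi$ is injective on $\mathsf P$.

For $p=\kappa m+j$ with $\kappa\in\Z$ and $1\le j\le m$, put
\[
f_p=\Pi^\kappa e_{-j},\qquad f_p^*=\Pi^{-\kappa-1}e_j .
\]
These families are dual for the polar form of $Q$. The lattice $\Lambda_i$ is spanned by $k[\Pi]e_0$, the $f_p$ with $p\ge1$, and the $f_p^*$ with $p\le i-m$. An element $u\in U(k)$ fixes $e_0$ and all $f_p^*$, and we write
\[
uf_p=f_p+\sum_\kappa c_{p+\kappa m}\Pi^{-1-\kappa}e_0+\sum_{p'}\gamma(p',p)f^*_{p'} .
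\]
The formulas for the root elements give
\begin{equation}\label{eq-sym}
\gamma(p,p')=\gamma(p',p)=\gamma(p+m,p'-m),\qquad \gamma(p,p)=c_p^2 .
\end{equation}
By the first two relations, every pair can be replaced by a unique \emph{reduced} pair, meaning one with $p\le p'\le p+m$.

The group $U(k)$ is additive in the coordinates $c_p$ and $\gamma(p,p')$ with $p<p'\le p+m$. Each coordinate axis is a root subgroup. The axes that do not preserve $\Lambda_i$ are those of
\begin{equation}\label{eq-var}
c_p\quad(p\ge1),\qquad \gamma(p,p')\quad(p<p'\le p+m,\ \ p>i-m,\ \ p'\ge1).
\end{equation}
The other axes fix $v_i$. Therefore
\[
uv_i=\sum_MM(u)\,v_M ,
\]
where $M$ runs through the monomials in the variables \eqref{eq-var}, and the vectors $v_M$ span $\mathsf P$.

We attach the following data to the variables.
\[
\begin{array}{c|cccc}
&\text{indices}&\text{degree}&\text{interval}&\text{weight}\\\hline
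c_p&p&1&\{p\}&2p^2\\
\gamma(p,p')&p,p'&2&[p,p']&(p+p')^2
\end{array}
\]
The multiset of indices, the degree and the weight extend additively to monomials. Two monomials are \emph{equivalent} if their indices have the same sum and the same multiset of residues modulo $m$. Each equivalence class is finite, because the indices are bounded below. A monomial is \emph{nested} if the intervals of its factors are totally ordered by inclusion. It is \emph{standard} if it has no nested divisor of degree at least $3$.

\subsection{Standard monomials span}

\begin{lemma}\label{lem-rel}
Let $M_1$ be a monomial, and let $\mathcal E$ be an equivalence class of monomials of degree at least $3$. Then
\[
\sum_{M_2\in\mathcal E}\binom{M_1M_2}{M_2}v_{M_1M_2}=0,
\]
where the coefficient is the product of the binomial coefficients of the exponents.
\end{lemma}

\begin{proof}
Let $R=\Z[\mu,\xi_1,\dots,\xi_m,\zeta]/(\zeta^N)$. The pair
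\[
c=\frac{\mu\zeta}{\Pi-\zeta}\,\xi,\qquad \gamma=-\frac{\mu^2\zeta\,\Pi}{\Pi+\zeta}\,\xi\xi^t
\]
satisfies \eqref{eq-Ucond}, so it defines an element $u_\mu\in U(R)$. We claim that $u_\mu v_i$ has degree at most $2$ in $\mu$.

For $x\in\Lambda_i$ put $g=\xi^tx_-\in R[\Pi]$, and let
\[
y_0=x_0+\mu\zeta\,\frac{g(\Pi)-g(\zeta)}{\Pi-\zeta}.
\]
Then $2x_0(-\zeta)\zeta-\mu\zeta g(-\zeta)=2y_0(-\zeta)\zeta-\mu\zeta g(\zeta)$. Also $\Pi e_j\in\Lambda_i$ for $j>0$. It follows that $u_\mu\Lambda_i$ consists of the vectors
\[
y+\mu\,\lambda_1(y)\,b_1+\bigl(\mu\lambda_2(y)-\mu^2\lambda_1(y)\bigr)b_2,\qquad y\in\Lambda_i,
\]
where
\[
\lambda_1(y)=\zeta\,\xi^ty_-(\zeta),\quad \lambda_2(y)=2\zeta\,y_0(-\zeta),\quad b_1=\frac{e_0}{\Pi-\zeta},\quad b_2=\frac{\Pi}{\Pi+\zeta}\sum_{j=1}^m\xi_je_j .
\]
The terms of $b_2$ that lie in $\Lambda_i$ also lie in $u_\mu\Lambda_i$, and may be dropped. So $u_\mu\Lambda_i$ is the graph of a map that factors through $R^2$ and has degree at most $2$ in $\mu$. The second exterior power of this map is $\mu^2(b_1\wedge b_2)\otimes(\lambda_1\wedge\lambda_2)$. The coefficient of $v_i$ in $u_\mu v_i$ is $1$ for weight reasons, so the other coefficients are the minors of this map. This proves the claim in $\wedge^{\infty/2}H_R$. Since $R$ is free over $\Z$, it holds in $\sV_i\otimes R$.

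Now pass to $R\otimes k$. Put $\theta_p=\zeta^{\kappa+1}\xi_j$ for $p=\kappa m+j$. The coordinates \eqref{eq-var} of $u_\mu$ are $c_p=\mu\theta_p$ and $\gamma(p,p')=\mu^2\theta_p\theta_{p'}$. Thus $M(u_\mu)$ is a monomial in $\mu,\zeta,\xi$ which, for large $N$, records exactly the equivalence class of $M$. For every $u\in U(k)$, the vector
\[
u\,u_\mu v_i=\sum_MM(u+u_\mu)\,v_M
\]
has degree at most $2$ in $\mu$. Take the coefficient of $M_1(u)M_2(u_\mu)$ for $M_2\in\mathcal E$.
\end{proof}

\begin{lemma}\label{lem-nested}
A nested monomial has strictly smaller weight than every other monomial equivalent to it.
\end{lemma}

\begin{proof}
After squaring and writing $c_p^2=\gamma(p,p)$, it suffices to treat products of reduced pairs. We allow arbitrary integer indices. Weights are nonnegative integers, so each class has a member of least weight.

Two reduced pairs that are not nested can be written $(a,a')$ and $(b,b')$ with $a<b$ and $a'<b'$. Replace them by the reductions of $(a,b')$ and $(b,a')$. This preserves the class and lowers the weight by $2(b-a)(b'-a')$. So every member of least weight is nested.

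It remains to see that a class has at most one nested member. Such a member is determined by its indices, and these lie in an interval of length $m$. Suppose two such multisets have the same residues and the same sum but are different, and cancel their common elements. Then one contains elements $a,b$ and the other contains elements $a'\ge a+m$ and $b'\le b-m$. From $m\ge a'-b'\ge a-b+2m\ge m$ we get $a'=b$, a contradiction.
\end{proof}

\begin{prop}\label{prop-span}
The vectors $v_M$ with $M$ standard span $\mathsf P$.
\end{prop}

\begin{proof}
If $M$ is not standard, it has a nested divisor of degree at least $3$. Raise each variable of this divisor to its full exponent in $M$. This gives $M=M_1M_2$, where $M_2$ is nested of degree at least $3$ and is coprime to $M_1$. In Lemma \ref{lem-rel} for the class of $M_2$, the coefficient of $v_M$ is therefore $1$. By Lemma \ref{lem-nested}, the other terms involve monomials equivalent to $M$ and of larger weight. Equivalence classes are finite, so descending induction on the weight finishes the proof.
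\end{proof}

\subsection{Linear independence}
Put $\epsilon=\Pi^{-1}e_0$. In the Clifford algebra, all $\Pi^ee_0$ are central, $\epsilon^2=1$, and $f_pf_p^*=f_p^*f_p+1$. All other pairs of basis vectors commute, and all other basis vectors have square zero. The products of distinct basis vectors in which every $f^*$ stands to the left of every $f$ give a basis of $\CC$.

The element $\psi(uv_i)$ is the product of the $\Pi^ee_0$ with $e\ge0$, the $f_p^*$ with $p\le i-m$, and
\[
\prod_{p\ge1}\Bigl(f_p+c_p\epsilon+\sum_{\kappa\ge1}c_{p+\kappa m}\Pi^{-1-\kappa}e_0+\sum_{p'>i-m}\gamma(p',p)f^*_{p'}\Bigr).
\]
Almost all factors here are equal to $f_p$.

Let $S\subset\Z_{>i-m}$ and $T\subset\Z_{\ge1}$ be finite sets. Starting from the basis element $\psi(v_i)$, insert $f^*_p$ for $p\in S$ and delete $f_p$ for $p\in T$. Insert also $\epsilon$ if $|T|-|S|$ is odd. Let $\Phi_{S,T}$ be the coordinate on $\CC$ that belongs to the resulting basis element. Expanding the product gives
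\begin{equation}\label{eq-Phi}
\Phi_{S,T}(\psi(uv_i))=\sum\ \prod_{p\in S}\gamma(p,\sigma(p))\prod_{\text{pairs }\{p,p'\}}\gamma(p,p')\prod_{\text{singletons }p}c_p .
\end{equation}
The sum runs over all injections $\sigma:S\to T$ and all partitions of $T\setminus\sigma(S)$ into pairs and singletons. A pair $p<p'$ arises when $f_p$ in the $p$-th factor is contracted with $f_p^*$ in the $p'$-th factor.

Let $M$ be standard. After writing $c_p^2=\gamma(p,p)$, it has the form
\[
M=\prod_{a=1}^e\gamma(p_a,p_a')\prod_{p\in Z}c_p,\qquad p_1<\dots<p_e,\quad p_1'<\dots<p'_e .
\]
Here the pairs are reduced, and the set $Z$ is disjoint from all the intervals $[p_a,p_a']$. Put $S(M)=\{p_a\}$ and $T(M)=\{p_a'\}\cup Z$.

These two sets determine $M$. Indeed, $p\in T(M)$ is one of the $p'_a$ exactly when $\#\{a:p_a\le p\}>\#\{a:p_a'<p\}$, and this decides the question from left to right. Put $\Phi_M=\Phi_{S(M),T(M)}$, and order lexicographically the triples
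\[
\iota(M)=\Bigl(\text{sum of the squares of the indices of }M,\ \ -|S(M)|,\ \ \sum_{p\in S(M)}p\Bigr).
\]

\begin{lemma}\label{lem-tri}
Let $M$ and $M'$ be standard. Then $\Phi_M(\psi(v_M))=1$. If $M'\ne M$ and $\Phi_M(\psi(v_{M'}))\neq0$, then $\iota(M')<\iota(M)$.
\end{lemma}

\begin{proof}
The value $\Phi_M(\psi(v_{M'}))$ is the coefficient of $M'$ in \eqref{eq-Phi}, for $S=S(M)$ and $T=T(M)$. Consider a term of \eqref{eq-Phi} that equals $M'$. Before its pairs are reduced, its indices are those of $M$. If the two members of some pair differ by more than $m$, reduction strictly lowers the sum of squares, and $\iota(M')<\iota(M)$.

Otherwise $M'$ and $M$ have the same indices. The singletons of the term are distinct, so its pairs, including the $(p,\sigma(p))$, are exactly the pairs of $M'$. Hence $|S(M')|\ge|S|$. If equality holds, all pairs have the form $(p,\sigma(p))$, so the sum of $S(M')$ is at most the sum of $S$. If equality holds again, then $S(M')=S$ and $T(M')=T$. In that case $M'=M$, and the term is the single one with $\sigma(p_a)=p_a'$.
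\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inj}]
Suppose $\sum a_M\psi(v_M)=0$ is a nontrivial relation among standard monomials. Choose $M$ with $a_M\ne0$ and $\iota(M)$ least. Applying $\Phi_M$ gives $a_M=0$ by Lemma \ref{lem-tri}, a contradiction. By Proposition \ref{prop-span}, $\psi$ is injective on $\mathsf P$, and hence everywhere. The composite of $\varphi_i$ with $L\mapsto\cl(L)$ is then a linear embedding of each $X_w$. So $\varphi_i$ is a closed immersion on $X_w$.
\end{proof}

\section{The case $\tau=0$}\label{sec-zero}

Multiplication by $\Pi$ identifies $(\Pi^{-1}\Lambda_i/\Pi\Lambda_i,Q)$ with $(\ol\Lambda_i,q)$. So we may regard a $\Pi$-stable summand $\CF_i$ of $\ol\Lambda_i\otimes R$ as a lattice $L_i$ with $\Pi\Lambda_i\subset L_i\subset\Pi^{-1}\Lambda_i$. The lattices $\Pi^\nu\Lambda_i$ with $\nu\in\mathcal N$ satisfy these bounds, and hence so do all lattices in $\varphi_i(\CA_i)$. Thus $\psi(D_i)\subset\Cl(\ol\Lambda_i)$.

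Let $\mathrm Y\subset\prod_{i\in I}\Gr(n,\ol\Lambda_i)$ be defined by \textbf{LM1}, \textbf{LM2} and the condition
\[
\cl(\CF_i)\subset\psi(D_i)\otimes R\qquad(i\in I).
\]
It contains $\varphi(\CA_I)$, which is isomorphic to $\CA_I$ by Theorem \ref{thm-inj}.

\begin{prop}\label{prop-zero}
We have $\mathrm Y=\varphi(\CA_I)$ as schemes.
\end{prop}

In this section $R$ is a local Artinian $k$-algebra with residue field $k$. The group $\Gamma(R)$ fixes $e_0$, because $d=0$ in characteristic two. It acts on $H'_R=H_R/R[\Pi^{\pm1}]e_0$ and preserves the perfect alternating form $\langle x,y\rangle=\sum_{j\ne0}x_jy_{-j}$. The polar form of $Q$ is $\res\langle\,,\rangle$. We write $L'$ for the image of $L$ in $H_R'$, and $L'^\vee$ for its dual. Consider the following $\Gamma(R)$-invariant property of a family of lattices $(L_i)_{i\in I}$.
\begin{itemize}
\item[$(*)$] The $L_i$ increase with $i$, and $Q(L_i)=0$. Moreover $L_i\cap R[\Pi^{\pm1}]e_0=R[\Pi]e_0$, and $L_i'$ is a lattice with $\Pi L_i'^\vee\subset L_i'\subset L_i'^\vee$.
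\end{itemize}

\begin{lemma}\label{lem-star}
Every point of $\mathrm Y(R)$ satisfies $(*)$.
\end{lemma}

\begin{proof}
The $k$-points of $\varphi_i(\CA_i)$ are translates of $\Lambda_i$, so they satisfy $(*)$. The Pl\"ucker vector $\omega$ of $L_i/\Pi\Lambda_i$ is the top degree part of a generator of $\cl(L_i)$. Hence it satisfies every linear equation that holds on $\varphi_i(\CA_i)$.

One such equation is $e_0\wedge\omega=0$, and so $e_0\in L_i$. Since $Q(\epsilon)=1$, the vector $\epsilon$ is not in the reduction of $L_i$. Hence $L_i+R\epsilon$ is a direct sum with projective quotient in $\Pi^{-1}\Lambda_i$. This gives the assertion about $L_i\cap R[\Pi^{\pm1}]e_0$ and shows that $L'_i$ is a lattice. From $Q(L_i)=0$ we get $L_i'\subset L_i'^\vee$.

The dual of $\Pi^{-1}\Lambda_i'/\Pi\Lambda_i'$ is $\Pi^{-1}\Lambda_i'^\vee/\Pi\Lambda_i'^\vee$. The alternating form $\res\langle\Pi x,y\rangle$ on the latter space is a bivector $b$ on the former. The inclusion $\Pi L_i'^\vee\subset L'_i$ says that $b$ vanishes on the annihilator of $L_i'/\Pi\Lambda_i'$. By the previous paragraph, this is equivalent to $b\wedge\epsilon\wedge\omega=0$. That is again a linear equation which holds on $\varphi_i(\CA_i)$.
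\end{proof}

The next lemma follows Faltings's idea of generating infinitesimal loops by root subgroups \cite{Fa}.

\begin{lemma}\label{lem-trans}
Suppose $(L_i)$ satisfies $(*)$ and reduces to $(\Lambda_i)$ over $k$. Then there is $g\in\Gamma(R)$ with $L_i=g\Lambda_i$ for all $i\in I$.
\end{lemma}

\begin{proof}
By induction on the length of $R$, we may assume that $L_i\equiv\Lambda_i$ modulo a nonzero element $\eta$ of the maximal ideal that is killed by that ideal.

The lattices $L_i'$, their duals, and the multiples of these by powers of $\Pi$ form a chain. It deforms the corresponding chain built from the $\Lambda'_i$. For each $j\neq0$, take the first member of the standard chain that contains $e_j$, and lift $e_j$ to its deformation. This gives a $k[\Pi^{\pm1}]$-linear endomorphism $X$ of $H'_k$ such that $1+\eta X$ carries the standard chain to the deformed one.

Expand $X$ in the matrices $\Pi^eE_{jl}$ and discard the terms that stabilize the standard chain. The adjoint $X\mapsto X^*$ sends $\Pi^eE_{jl}$ to $\Pi^eE_{-l,-j}$ and preserves the set of stabilizing terms. By self-duality of the deformed chain, $X+X^*$ stabilizes the standard chain. Hence $X=X^*$.

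Suppose $\Pi^eE_{j,-j}$ occurs in $X$ with $e$ odd. It is self-adjoint, so it fails to stabilize some $\Lambda'_i=\bigoplus_l\Pi^{a_l}k[\Pi]e_l$. Then $e+2a_{-j}<a_j+a_{-j}\le1$, and so $e+2a_{-j}\le-1$. Thus $x=\Pi^{-(e+1)/2}e_{-j}$ lies in $\Lambda_i$. The condition $Q(L_i)=0$ gives $\res\langle x,Xx\rangle=0$. But this residue is the coefficient of $\Pi^eE_{j,-j}$ in $X$, a contradiction.

So $X$ is a linear combination of the matrices
\[
\Pi^e(E_{jl}+E_{-l,-j})\ \ (l\ne\pm j),\qquad \Pi^{2e}E_{j,-j},\qquad \Pi^e(E_{jj}+E_{-j,-j}).
\]
The first two kinds are realized by medium and long root elements with parameter in $k\eta$. For the third, note that $\sigma=1+\Pi^eE_{j,-j}$ is the action on $H'_k$ of a root element. This element is long if $e$ is even and short if $e$ is odd. We have
\[
\sigma E_{-j,j}\sigma^{-1}=E_{-j,j}+\Pi^e(E_{jj}+E_{-j,-j})+\Pi^{2e}E_{j,-j}.
\]
Hence $1+\eta X$ is induced by an element of $\Gamma(R)$ that is trivial modulo $\eta$. We may therefore assume $L_i'=\Lambda_i'$ for all $i$.

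Now $L_i$ is the graph of $\eta T_i$ for a $k[\Pi]$-linear map $T_i:\Lambda_i'\to k[\Pi^{\pm1}]e_0/k[\Pi]e_0$. Since the $L_i$ increase, each $T_i$ is the restriction of $T_{\max I}$. A product of short root elements with parameters in $k\eta$ realizes this map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-zero}]
Let $y\in\mathrm Y(R)$ be centered at the worst point $(\Lambda_i)$. By Lemmas \ref{lem-star} and \ref{lem-trans}, we have $y=\varphi(x)$ for some $x\in\Fl_I(R)$. Let $x_i\subset\sV_i\otimes R$ be the line given by the image of $x$ in $\Fl_i$. Then $\psi(x_i)\subset\psi(D_i)\otimes R$. Theorem \ref{thm-inj} gives $x_i\subset D_i\otimes R$. So $x_i\in\CA_i(R)$ by Theorem \ref{thm-km}(3), and $x\in\CA_I(R)$ by Proposition \ref{prop-adm}. Hence the ideal of $\varphi(\CA_I)$ in $\mathrm Y$ vanishes at the worst point.

The groups $g_{\alpha_l}(k)$ for $0\le l\le m$ preserve both schemes. By \eqref{eq-order}, they generate a connected unipotent subgroup of $\prod_i\GL(\ol\Lambda_i)$. If the support of the ideal were nonempty, Borel's fixed point theorem would give a fixed point $(L_i)$ in it.

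On $H'_k$, the operator $\sum_l(g_{\alpha_l}(1)-1)$ sends each remaining vector of \eqref{eq-order} to its predecessor. So $L'_i$ is spanned by an initial segment. Since $\dim L_i'/\Pi\Lambda_i'=2m$, we get $L_i'=\Lambda'_i$. For $x\in L_i$, formula \eqref{eq-Q} now gives $(\res x_0)^2=0$. Thus $L_i=\Lambda_i$. This contradicts the first paragraph.
\end{proof}

\section{Global results}\label{sec-global}

We prove Theorem \ref{thm-moduli}, and all of Theorem \ref{thm-main} except the Cohen--Macaulay property. Let $\tau_0\in k$ be the reduction of $\pi^{-1}+\ol\pi^{-1}$. Since $\pi-\ol\pi=2\pi-(\pi+\ol\pi)$, we have $\tau_0\ne0$ exactly when the different is $\pi^2\CO_F$.

Put $\mathrm G=\prod_{i\in I}\Gr(n,\ol\Lambda_i)$, and consider the closed subschemes
\[
Z=\RM^\loc_I\otimes k\ \subset\ Z'=\RM_I\otimes k\ \subset\ \mathrm G .
\]
The closures of the families $\rho(\theta)Z$ and $\rho(\theta)Z'$ in $\mathrm G\times\mathbb A^1$ are flat over $\mathbb A^1$. Let $Z_0\subset Z_0'$ be their fibers at $\theta=0$. Likewise, the subspaces $\rho(\theta)(C_i\otimes k)$ of $\Cl(\ol\Lambda_i)$ extend to a subbundle over $\mathbb A^1$. Its fiber $C_{i,0}$ at $\theta=0$ has dimension $N_s$ by \eqref{eq-N}. By flatness, $Z_0'$ satisfies \textbf{LM1}, \textbf{LM2} and $\cl(\CF_i)\subset C_{i,0}\otimes\CO_{Z_0'}$.

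\begin{lemma}\label{lem-limit}
We have $Z_0=Z_0'=\varphi(\CA_I)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a positive real root, or $\beta=-\alpha_l$ with $l\notin I$. By Lemmas \ref{lem-root}(1) and \ref{lem-points}, $Z$ is stable under $g_\beta(a;\tau_0)$ for all $a$. By Lemma \ref{lem-root}(2), $\rho(\theta)Z$ is stable under $g_\beta(a;\theta\tau_0)$ for all $a$. So $Z_0$ is stable under $g_\beta(a;0)$. The points $\CF_\nu=\varphi(t_\nu o)$ lie in $Z$ and are fixed by $\rho$, so they lie in $Z_0$. It follows that
\[
\varphi(\CA_I)\subset Z_0\subset Z_0' .
\]
Applied to $I=\{i\}$, this gives $\psi(D_i)\subset C_{i,0}$. By Theorem \ref{thm-inj} and Proposition \ref{prop-adm}, both spaces have dimension $N_s$, so they are equal. Therefore $Z_0'\subset\mathrm Y$, and Proposition \ref{prop-zero} finishes the proof.
\end{proof}

By the lemma, $Z\subset Z'$ have the same Hilbert polynomial, and so $Z=Z'$. Let $\mathcal J$ be the ideal of $\RM_I^\loc$ in $\RM_I$. Since $\RM^\loc_I$ is flat, we get $\mathcal J=\pi\mathcal J$. By Nakayama's lemma, $\mathcal J$ vanishes along the special fiber. Since $\RM_I$ is proper, $\mathcal J=0$. This proves Theorem \ref{thm-moduli}.

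Geometric reducedness and geometric integrality are open conditions on the base of a flat projective family. Since $\CA_I$ is reduced, so is $Z$. If $I=\{0\}$ or $\{m\}$, then all $t_\nu$ with $\nu\in\mathcal N$ are conjugate under $\sW_I$. In that case $\CA_I$ is a single Schubert variety, and $Z$ is integral. A flat $\CO_F$-scheme of finite type with smooth generic fiber and reduced special fiber is normal, by Serre's criterion. Hence $\RM_I^\loc$ is normal.

Finally, suppose $\tau_0=0$. The first paragraph of the proof of Lemma \ref{lem-limit} then shows that $Z$ itself contains $\varphi(\CA_I)$. The Hilbert polynomials agree, so $Z\simeq\CA_I$.

\section{An affine chart around the worst point}\label{sec-chart}

\begin{proof}[Proof of Theorem \ref{thm-chart}]
Put $a_j=1$ for $j>i$ and $a_j=0$ otherwise. Let $b_j=\pi^{a_j}e_j\otimes1$, $\Pi=\pi\otimes1$ and $\delta=\pi-\ol\pi$. We use the chart of the Grassmannian in which $\CF$ is spanned by the vectors $(\Pi-\pi)b_l+\sum_jT_{jl}b_j$. The worst point is given by $T=0$ and $\pi=0$. On this chart, the coordinate ring of $\RM^\loc_{\{i\}}$ is the $\CO_F$-algebra generated by the $T_{jl}$ inside the function field of $\mathbb P(V_\pi)$.

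Write a vector of $V\otimes_{F_0}F$ as $(X,X')$, by substituting $\pi$ and $\ol\pi$ for $\Pi$. Then \eqref{eq-q} becomes
\[
q=X_0X_0'+\delta^{-1}\sum_{j>0}(X_jX'_{-j}-X_{-j}X_j').
\]
Let $W$ be spanned by $X=(\pi^{a_j}y_j)_j$, and put $q_0(y)=y_0^2+\sum_{j>i}y_jy_{-j}$. For $\CF=\CF_W$, each column of $T$ is a multiple of $y$. Orthogonality to $W$ determines the multiple, and gives
\begin{equation}\label{eq-T}
T_{jl}=u_l\,\frac{y_jy_{-l}}{q_0(y)},\qquad u_0=\delta,\qquad u_l=-\ol\pi^{\,a_l},\quad u_{-l}=\pi^{a_l}\quad(l>0).
\end{equation}
Put $Y_{jl}=\pi y_jy_l/q_0(y)$ for $j,l\in J$, and $P_{jl}=y_jy_l/q_0(y)$ for $j\in J$ and $l\in J'$. We have
\[
Y_{00}+\sum_{j>i}Y_{j,-j}=\pi,\qquad \frac{y_ly_{l'}}{q_0(y)}=P_{0l}P_{0l'}+\sum_{j>i}P_{jl}P_{-j,l'}\quad(l,l'\in J').
\]
Since $\pi$ divides $\delta$, these identities and \eqref{eq-T} show that $T$ and $(Y|P)$ generate the same $\CO_F$-algebra.

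To find the relations, regard $Y$ and $P$ as variables, and let $\mathcal R=\CO_F[Y|P]/(Y-Y^t,\wedge^2(Y|P))$. Its relations allow arbitrary permutations of the $J$-indices in a monomial. So $Y_{jl}\mapsto\alpha w_jw_l$ and $P_{jl}\mapsto w_jw_l$ identify $\mathcal R$ with the degree zero part of $\CO_F[\alpha,w]$. Here $\deg\alpha=-2$, $\deg w_j=1$ for $j\in J$, and $\deg w_l=-1$ for $l\in J'$. Thus $\mathcal R$ is flat and $\mathcal R/\pi$ is a domain. Hence $\mathcal R/(\alpha q_0(w)-\pi)$ is flat.

The generic fiber of this ring is the degree zero part of $F[w,q_0(w)^{-1}]$. The substitution $w_j=y_j$ for $j\in J$ and $w_l=y_l/q_0(y)$ for $l\in J'$ identifies it with the coordinate ring of $\{q_0\ne0\}\subset\mathbb P(V_\pi)$. So there are no further relations.
\end{proof}

\begin{remark}\label{rmk-fail}
The Clifford algebra cannot be replaced by the exterior algebra in \textbf{LM3}. Take $s=1$ and $I=\{m\}$. The chart is then the affine space with coordinates $P_l=P_{0l}$. On its special fiber, $T_{j0}=0$ for all $j$, while $T_{0l}=P_{-l}$ and $T_{jl}=P_jP_{-l}$ for $j,l\ne0$. Since $T$ has rank at most one, the Pl\"ucker vector is an affine linear function of $T$. The coefficient of $P_1P_{-1}$ in $T$ is $E_{11}+E_{-1,-1}$.

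It follows that the point $T=\eta(E_{11}+E_{-1,-1})$ over $k[\eta]/(\eta^2)$ satisfies every linear equation in the Pl\"ucker coordinates that holds on $\RM^\loc_{\{m\}}$. It also satisfies \textbf{LM1} and \textbf{LM2}. But it does not lie on $\RM^\loc_{\{m\}}$, because its row of index $0$ vanishes while $T\ne0$.
\end{remark}

\section{Comparison with the v-sheaf local models}\label{sec-v}

Let $G=\GU(V,h)$, and let $\mathscr G$ be the parahoric group scheme attached to $I$. Let $\mu=(1^{(s)},0^{(r)};1)$ be the cocharacter of $G_F\simeq\GL_n\times\mathbb G_m$, normalized as in \cite[\S8]{Ya}. Its reflex field is $F$, and its flag variety is $\Gr(s,V_\pi)$.

By \cite{AGLR,GL}, the v-sheaf local model is represented by a normal flat projective $\CO_F$-scheme $\mathbb M_I$ with generic fiber $\Gr(s,V_\pi)$. The $k$-points of $\mathbb M_I$ form a subset of $G(\breve F_0)/\mathscr G(\CO_{\breve F_0})$, where $\breve F_0$ is the completed maximal unramified extension of $F_0$.

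\begin{proof}[Proof of Theorem \ref{thm-v}]
The homomorphisms $\mathscr G\to\GL_{\CO_{F_0}}(\Lambda_i)$ carry $\mu$ to $(1^{(n)},0^{(n)})$. They induce a map of v-sheaf local models. The v-sheaf functor is fully faithful on normal flat proper schemes, by \cite[Proposition 18.4.1]{SW} and formal GAGA; see also \cite[\S2]{AGLR}. So this map comes from a morphism
\[
\mathbb M_I\longrightarrow\prod_{i\in I}\Gr(n,\Lambda_i\otimes_{\CO_{F_0}}\CO_F).
\]
On the generic fiber it is $W\mapsto\CF_W$. Hence it factors through a proper birational morphism $\mathbb M_I\to\RM_I^\loc$.

The group $\mathscr G(\CO_{\breve F_0})$ is the common stabilizer of the lattices $\Lambda_i$ with $i\in I$, by \cite[Theorem 1.1]{Ya} applied over unramified extensions. So the morphism is injective on $k$-points, and therefore finite. Since $\RM^\loc_I$ is normal by \S\ref{sec-global}, it is an isomorphism.
\end{proof}

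He, Schremmer and Yu \cite{HSY} proved that the scheme representing the v-sheaf local model is Cohen--Macaulay, for every reductive group, every parahoric and every minuscule cocharacter; see also \cite[\S1.4]{CL}. By Theorem \ref{thm-v}, $\RM_I^\loc$ is Cohen--Macaulay. This completes the proof of Theorem \ref{thm-main}.

\end{document}
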